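\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wsec}{\sec^\perp_\varepsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{\sc Theorem A}
\newtheorem*{thmB}{\sc Theorem B}
\newtheorem*{corC}{\sc Corollary C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Positive Ricci and biorthogonal curvatures]{Four-dimensional manifolds with positive Ricci and biorthogonal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

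\begin{document}
\begin{abstract}
We show that every closed simply-connected $4$-manifold with positive scalar curvature is homeomorphic to one on which a single metric has positive Ricci and positive biorthogonal curvature, and has negative sectional curvatures that are pointwise as small as desired compared with both. We also prove a local surgery theorem for weighted biorthogonal curvature.
\end{abstract}

\maketitle

\section{Introduction}

Sectional curvature controls topology in a way that its averages do not. Gromov~\cite{gromov} bounded the Betti numbers of closed manifolds with $\sec\geq0$ in terms of the dimension. Already in dimension $4$, there is no such bound for $\Ric>0$, nor for positivity of the \emph{biorthogonal curvature}
\[
\sec^\perp(\sigma)=\tfrac12\big(\sec(\sigma)+\sec(\sigma^\perp)\big).
\]
In fact, by Sha and Yang~\cite{sha-yang} and Bettiol~\cite{bettiol}, each of these conditions is satisfied by the same homeomorphism types of closed simply-connected $4$-manifolds as $\scal>0$. The two results use different metrics.

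The purpose of this note is to obtain both conditions with one metric, and to show that the classification persists for conditions arbitrarily close to $\sec>0$. Throughout, $0<\eps\leq1$ is arbitrary. At each point of $(M^4,g)$, set
\[
P_\eps:=\min\sec+\eps\,\min\big\{\min\Ric,\ \min\sec^\perp\big\},
\]
where the minima run over the planes and unit vectors at that point. Thus $P_\eps>0$ means that $\Ric>0$, that $\sec^\perp>0$, and that each negative sectional curvature is smaller in size than $\eps$ times every Ricci and every biorthogonal curvature at the same point. Setting $\eps=0$ would give $\sec>0$.

\begin{thmA}
For a closed simply-connected topological $4$-manifold $M$, the following are equivalent, where each item refers to some smooth structure on $M$:
\begin{enumerate}[\rm (i)]
\item $M$ has a metric with $P_\eps>0$ that is invariant under an effective $T^2$-action;
\item $M$ has a metric with both $\sec^\perp>0$ and $\Ric>0$;
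\item $M$ has a metric with $\scal>0$.
\end{enumerate}
\end{thmA}

Only the implication from (iii) to (i) needs proof. It amounts to constructing such metrics on $S^4$, $\#^m\C P^2\#^n\overline{\C P}{}^2$ and $\#^n(S^2\times S^2)$ for all $m,n$, which we do for the standard smooth structures. The range of $\eps$ is optimal, since Gromov's bound makes the statement false for $\eps=0$. In particular, that bound does not survive if $\sec\geq0$ is relaxed to the pointwise inequality $\sec\geq-\eps\min\Ric$, however small $\eps$ is.

The proof in \cite{bettiol} rests on Hoelzel's criterion~\cite{hoelzel} for stability under connected sums, which cannot apply to a condition that implies $\Ric>0$. Instead, we build the manifold one $2$-handle at a time, keeping its boundary convex. Each handle is the quotient of a fixed disk bundle by a large finite subgroup of $T^2$, and the part already built is inserted at one of the sharp cone points of this quotient. Along the connecting neck, the volume of the rescaled cross-section decreases much faster than any of its lengths grows. This is what makes the negative curvature small relative to the Ricci curvature.

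Since $\Ric>0$ forces $\pi_1(M)$ to be finite, for general fundamental groups we keep only the biorthogonal part of the condition, in the form of positivity of
\[
\wsec(\sigma):=\sec(\sigma)+\eps\sec(\sigma^\perp)=(1-\eps)\sec(\sigma)+2\eps\sec^\perp(\sigma).
\]
Note that $P_\eps>0$ implies $\wsec>0$, which implies $\sec^\perp>0$. The last two conditions agree if $\eps=1$, and $\eps=0$ would again give $\sec>0$.

\begin{thmB}
Let $(M^4,g)$ be a closed manifold with $\wsec>0$, and let $\gamma\subset M$ be a framed embedded circle. The result of surgery along $\gamma$ has a metric with $\wsec>0$ that equals $g$ outside any prescribed neighborhood of $\gamma$.
\end{thmB}

\begin{corC}
A closed orientable $4$-manifold with finite cyclic fundamental group is homeomorphic to a manifold with $\wsec>0$ if and only if it is homeomorphic to one with $\scal>0$. Moreover, every finitely presented group is the fundamental group of a closed orientable $4$-manifold with $\wsec>0$.
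\end{corC}

The closest earlier work on $\sec^\perp>0$ is that of Chen and Zhang~\cite{cz1,cz2}, who answered the questions at the end of \cite{bettiol}. They proved that $S^2\times T^2$ admits $\sec^\perp>0$, that the class of closed oriented $4$-manifolds admitting it is closed under surgery along circles, and that all finitely presented groups occur. Hence the case $\eps=1$ of Corollary~C follows from their work and Fact~\ref{fact:cyclic} below. Theorem~B extends their surgery theorem to all weights. It is also local, whereas their argument first moves $\gamma$ to a closed geodesic in a stabilization of $M$. We use their idea of twisting the handle and then correcting it conformally.

Regarding Theorem~A, the conditions $\Ric>0$ and $\sec^\perp>0$ were combined on $S^2\times S^2$ in \cite{bettiol14}, and Brendle and Hung~\cite{bh} have since announced a metric with $\sec>0$ on that manifold. To our knowledge, even (ii) is new for large Betti numbers. For instance, the Einstein metrics on $\#^n(S^2\times S^2)$ of Chu and Stern~\cite{chu-stern} do not satisfy it for large $n$, because $\sec^\perp=\sec$ for Einstein metrics. Torus-invariant metrics with $\Ric>0$ are due to Baza\u{\i}kin and Matvienko~\cite{bm}. Our use of cores, necks and gluing comes from Perelman~\cite{perelman}, and the necks are slowly varying cones as in Colding and Naber~\cite{cn}. Repeated resolution of cone points by quotients of a disk bundle was used by Zhou~\cite{zhou} to construct open $4$-manifolds with $\Ric\geq0$.

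Like the classification in \cite{bettiol}, ours is up to homeomorphisms. We do not decide whether every \emph{smooth} closed $4$-manifold with $\scal>0$ admits $\sec^\perp>0$, a question raised in \cite{cz2}.

Section~\ref{sec:top} collects the topological input, and Section~\ref{sec:tools} contains three ways of modifying metrics. Theorem~A is proved in Section~\ref{sec:torus}. Theorem~B and Corollary~C are proved in Section~\ref{sec:surgery}.

\section{Models for manifolds with $\scal>0$}\label{sec:top}

The theorems of Freedman, Donaldson and Lichnerowicz give the following list, see \cite[Sec.~2]{bettiol}.

\begin{fact}\label{fact:list}
Up to homeomorphisms, the closed simply-connected $4$-manifolds with $\scal>0$ are $S^4$, $\#^m\C P^2\#^n\overline{\C P}{}^2$ and $\#^n(S^2\times S^2)$.
\end{fact}

By a \emph{torus manifold} we mean a compact $4$-manifold with a smooth action of $T^2=\R^2/\Z^2$ of the following kind. The orbit space is a polygon, the action is free over its interior, and each side either is the image of a boundary component or has a circle as isotropy group. This circle is recorded by a primitive vector in $\Z^2$, defined up to sign and called the \emph{weight} of the side. By Orlik and Raymond~\cite{or}, a closed torus manifold is determined up to equivariant diffeomorphism by its cyclic sequence of weights $(v_0,\dots,v_k)$, and any two adjacent weights form a basis of $\Z^2$.

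\begin{fact}\label{fact:weights}
Each manifold in Fact~\ref{fact:list} is a torus manifold with weights $(v_0,\dots,v_k)$ such that $v_j\neq\pm v_0$ for all $j\geq1$.
\end{fact}

\begin{proof}
For $S^4$ take $((1,0),(0,1))$, and for $\C P^2$ take $((1,0),(0,1),(1,1))$. For $S^2\times S^2$ take $((1,0),(0,1),(-1,2),(0,-1))$, the weights of the second Hirzebruch surface. Suppose that $M$ and $M'$ have such weights $(v_0,\dots,v_k)$ and $(v'_0,\dots,v'_l)$. Reparametrize the action on $M'$ so that $v_0'=v_0$ and $v_1'=\pm v_k$, and form the equivariant connected sum at the corresponding fixed points. The two signs give gluing maps that differ by $(z_1,z_2)\mapsto(z_1,\bar z_2)$, so both $M\#M'$ and $M\#\overline{M'}$ arise. The new weights are $(v_0,\dots,v_k,v'_2,\dots,v'_l)$, among which $\pm v_0$ still occurs once.
\end{proof}

Let $\Sigma_n$ and $\Sigma_n'$ be obtained from $S^1\times S^3$ by surgery along $n\geq1$ times a generator of $\pi_1$, with the two framings. They are rational homology spheres with fundamental group $\Z_n$. Both are spin if $n$ is odd. If $n$ is even, the two spin structures of $S^1\times S^3$ agree along the circle, so exactly one of the two manifolds is spin. The next statement is standard, cf.~\cite{mt}.

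\begin{fact}\label{fact:cyclic}
A closed orientable $4$-manifold $M$ with $\pi_1(M)\cong\Z_n$ and $\scal>0$ is homeomorphic to the connected sum of $\Sigma_n$ or $\Sigma_n'$ with a manifold in Fact~\ref{fact:list}.
\end{fact}

\begin{proof}
Hambleton and Kreck~\cite[Thm.~C]{hk} classify closed oriented $4$-manifolds with fundamental group $\Z_n$ up to homeomorphisms. The invariants are the intersection form on $H_2/\mathrm{torsion}$, the Kirby--Siebenmann invariant (zero for smooth manifolds), and the $w_2$-type, which records whether $M$ and its universal cover $\widetilde M$ are spin.

As $H_2(\Z_n)=0$, all classes in $H_2(M)$ are spherical, so $\widetilde M$ is spin exactly when the form is even. If the form is odd, it is diagonal, by Donaldson~\cite{donaldson} in the definite case, and $M$ has the invariants of some $\Sigma_n\#^a\C P^2\#^b\overline{\C P}{}^2$. If it is even, the Lichnerowicz obstruction on $\widetilde M$ shows that the signature vanishes, so the form is that of some $\#^a(S^2\times S^2)$. Adding $\Sigma_n$ or $\Sigma_n'$ then matches the $w_2$-type; note that for odd $n$, the manifold $M$ is spin whenever $\widetilde M$ is.
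\end{proof}

\section{Gluing, necks and cone angles}\label{sec:tools}

On algebraic curvature tensors, both $P_\eps$ and $\min\wsec$ are concave, positively homogeneous and $\mathsf O(4)$-invariant. Their positivity therefore defines open convex invariant cones. Moreover, for $\delta\geq0$,
\begin{equation}\label{eq:monotone}
\sec_{R'}\geq\sec_R-\delta\quad\Longrightarrow\quad P_\eps(R')\geq P_\eps(R)-4\delta,
\end{equation}
and the same holds for $\min\wsec$. Second fundamental forms $\II$ of boundaries are taken with the sign that makes them positive for Euclidean balls.

The first lemma is Perelman's gluing lemma~\cite{perelman} for these cones; see \cite{rw,frerichs} for general results of this type.

\begin{lemma}\label{lem:glue}
Consider a compact, possibly disconnected, $4$-manifold with $P_\eps>0$ (respectively, $\wsec>0$). Identify two boundary components by an isometry under which $D:=\II_1+\II_2>0$. Then the metric can be smoothed in an arbitrarily small neighborhood of the seam, preserving the curvature condition and any isometric torus action compatible with the gluing.
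\end{lemma}

\begin{proof}
Near the seam the metric is $dt^2+g_t$, where $g_t$ is continuous, is smooth on either side of $t=0$, and $\dot g_t$ jumps by $-2D$. Convolve $g_t$ in $t$ with an even mollifier $\rho$ that is supported in $[-\delta,\delta]$ and nonincreasing in $|t|$. For $|t|\geq\delta$, this changes the metric by $O(\delta)$ in $C^2$, so the change can be cut off at a fixed small distance from the seam.

For $|t|\leq\delta$, put $\theta=\int_t^\delta\rho$. Up to errors $O(\delta)$, including tangential derivatives, the new $g_t$ equals $g_0$, and its first two $t$-derivatives are
\[
\theta\dot g_{0^-}+(1-\theta)\dot g_{0^+}\qquad\text{and}\qquad\theta\ddot g_{0^-}+(1-\theta)\ddot g_{0^+}-2\rho D.
\]
By the Gauss, Codazzi and Riccati equations, the new $(0,4)$ curvature tensor is $\theta R_-+(1-\theta)R_++R'+O(\delta)$, where $R_\pm$ are the one-sided limits at the seam. For orthonormal $e,e'$ tangent to the seam, the value of $R'$ on $e\wedge(a\partial_t+be')$ is
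\[
a^2\big(\rho D-\theta(1-\theta)D^2\big)(e,e)+b^2\theta(1-\theta)\big(D(e,e)D(e',e')-D(e,e')^2\big).
\]
Since $\theta(1-\theta)\leq\delta\rho(t)$, this is nonnegative for small $\delta$. The claim follows from convexity, openness and \eqref{eq:monotone}.
\end{proof}

Let $X$ be a compact $4$-manifold with a $T^2$-action and connected boundary $Y$. All metrics on $X$ and $Y$ are understood to be invariant. We say that $X$ \emph{fills} a metric $h$ on $Y$ if $X$ has a metric with $P_\eps>0$ that induces $h$ and satisfies $\II>h$. By rescaling, if $X$ has $P_\eps>0$ and strictly convex boundary $(Y,h)$, then it fills $c^2h$ for all small $c>0$.

\begin{lemma}\label{lem:neck}
Let $h_s$, $s\in[0,1]$, be a smooth path of metrics on $Y$, and put $B=-\frac12h_s^{-1}\partial_sh_s$.
\begin{enumerate}[\rm (a)]
\item Suppose that $\sec_{h_s}>1$ and $\lambda_{\min}(B)+\eps\tr B>0$ everywhere. If $X$ fills $h_0$, then it fills $h_1$.
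\item Suppose that $\sec_{h_s}>0$. If $X$ fills a multiple of $h_0$, then it fills a multiple of $h_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\nu>0$, consider the neck $dr^2+r^2h_{\nu\log r}$, $1\leq r\leq e^{1/\nu}$. Its slices have shape operator $S=r^{-1}(I-\nu B)$, so the radial curvature operator is
\[
-\partial_rS-S^2=r^{-2}\big(\nu B+O(\nu^2)\big).
\]
Planes tangent to the slices have curvature $r^{-2}(\sec_{h_s}-1+O(\nu))\geq cr^{-2}$, and the Codazzi terms are $r^{-2}O(\nu)$. Here $c>0$ and all other constants are independent of $\nu$ and $r$.

Any plane is of the form $\sigma=e\wedge(a\partial_r+be')$, with $e,e'$ orthonormal and tangent to a slice, and $a^2+b^2=1$. Hence
\[
r^2\sec(\sigma)\geq a^2\nu\lambda_{\min}(B)+cb^2-C\nu|b|-C\nu^2\geq\nu\lambda_{\min}(B)+\tfrac c2b^2-C'\nu^2.
\]
Passing to $\sigma^\perp$ exchanges $a^2$ and $b^2$, so $r^2\sec^\perp\geq\frac c4-O(\nu)$. The matrix of $r^2\Ric$ has radial entry $\nu\tr B+O(\nu^2)$, tangential block at least $c$, and mixed entries $O(\nu)$. Its least eigenvalue is therefore $\nu\tr B+O(\nu^2)$. Altogether,
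\[
r^2P_\eps\geq\nu\big(\lambda_{\min}(B)+\eps\tr B\big)-O(\nu^2)>0.
\]

For small $\nu$, Lemma~\ref{lem:glue} attaches the neck to $X$ along $r=1$. After rescaling, the new boundary has metric $h_1$ and principal curvatures $1+O(\nu)$. The hypotheses also hold for the path $\mu^2h_s$ with some $\mu>1$. Using that path and then rescaling lengths by $1/\mu$ proves (a). For (b), apply (a) to $c^2e^{-2Ks}h_s$, with $K$ large and $c$ small.
\end{proof}

We next recall the curvature of a circle-invariant metric $\check g+\phi^2\omega^2$, where $\check g$ is a metric on the orbit space, $\phi$ is a positive function on it, and $\omega$ is a connection form with curvature $\Omega$. Let $U$ be the unit vertical field. Each plane is $\sigma=e\wedge(ae'+bU)$, with $e,e'$ horizontal and orthonormal, and $a^2+b^2=1$. O'Neill's formulas give
\begin{equation}\label{eq:kk}
\begin{aligned}
\sec(\sigma)={}&a^2\Big(\sec_{\check g}(e\wedge e')-\tfrac34\phi^2\Omega(e,e')^2\Big)
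+b^2\Big(\tfrac14\phi^2|\iota_e\Omega|^2-\frac{\nabla^2\phi(e,e)}{\phi}\Big)\\
&\pm ab\Big(\phi\,(\nabla_e\Omega)(e,e')+3\,d\phi(e)\,\Omega(e,e')\Big),
\end{aligned}
\end{equation}
where $\nabla$ refers to $\check g$. The sign of the last term will play no role.

Let $(X,g)$ be compact, of dimension $3$ or $4$, with an effective isometric circle action generated by a field $Z$ of period $2\pi$. Write $g=\check g+f^2\omega^2$, where $f=|Z|$. Let $F$ be a codimension $2$ component of the fixed set. Fix an invariant cutoff function $0\leq\chi\leq1$ that equals $1$ near $F$ and is supported in a thin tubular neighborhood of $F$. For $n\geq1$ and $0<\eta,\tau<1$, define
\begin{equation}\label{eq:gn}
\kappa=\chi\cdot(1+f^2/\tau^2)^{-\eta/2},\qquad\phi=f\big(1+(n-1)\kappa\big),\qquad g_n=\check g+\phi^2\omega^2.
\end{equation}
The metric $g_n$ has cone angle $2\pi n$ along $F$. Away from $F$, we compare it with $g$ through the linear isometry that fixes $Z^\perp$ and rescales $Z$. See \cite{dyatlov} for a related smoothing of quotients with $\sec>0$.

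\begin{lemma}\label{lem:cone}
Let $n_0\geq1$ and $\delta>0$. If $\eta$ is sufficiently small, and then $\tau$ is sufficiently small, the following hold on $X\setminus F$ for all real $n\in[1,n_0]$:
\[
\sec_{g_n}\geq\sec_g-\delta,\qquad\text{and}\qquad|\II_{g_n}-\II_g|\leq\delta\ \text{ along }\partial X.
\]
If $n$ is an integer, then $g_n$ induces a smooth metric on the quotient by $\Z_n$ of the tubular neighborhood of $F$.
\end{lemma}

\begin{proof}
Extend $X$ slightly beyond its boundary. In polar Fermi coordinates about $F$,
\[
g=dr^2+\check g_r+f^2(d\theta+A_r)^2.
\]
By invariance, the metrics $\check g_r$ and $1$-forms $A_r$ on $F$, and the function $f/r$, are smooth in $r^2$ and along $F$, with $f/r=1$ at $r=0$. Conversely, every metric of this form is smooth. The metric $g_n$ has this form with $(n\theta,\phi/n,nA_r)$ in place of $(\theta,f,A_r)$, which proves the last claim. This form also shows that $\Omega$, $\nabla\Omega$ and $df$ are bounded, and that $\nabla^2f$ vanishes at $r=0$, so that $\nabla^2f/f$ is bounded.

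Outside any neighborhood of $F$, we have $g_n\to g$ in $C^2$ as $\tau\to0$, so we may assume that $\chi=1$. Put $x=f/\tau$, $\zeta(x)=x(1+x^2)^{-\eta/2}$ and $\Psi(x)=x+(n-1)\zeta(x)$. Then $\phi=\tau\Psi(x)$, and
\[
1-\eta\leq\frac{x\Psi'}{\Psi}\leq1,\qquad 0<\zeta'\leq(1+x^2)^{-\eta/2},\qquad
\zeta''=-\eta x\,\frac{3+(1-\eta)x^2}{(1+x^2)^{2+\eta/2}}.
\]
Moreover, $|\phi-f|\leq n_0\tau^\eta f^{1-\eta}$, and
\[
\frac{\nabla^2\phi}{\phi}=\frac{(n-1)\zeta''}{\tau^2\Psi}\,df^2+\frac{x\Psi'}{\Psi}\,\frac{\nabla^2f}{f}.
\]
Let $z=|b\,df(e)|$, which is bounded. Subtracting the formulas \eqref{eq:kk} for $\phi$ and for $f$ gives
\[
\sec_{g_n}(\sigma)-\sec_g(\sigma)\geq(n-1)\Big(\frac{-\zeta''}{\tau^2\Psi}\,z^2-C\zeta'z\Big)-C\eta-C\tau^\eta,
\]
with $C$ independent of $n\in[1,n_0]$, $\eta$ and $\tau$. Fix a small $\eta$. As $\zeta'\to0$ at infinity, there is $x_0$, independent of $\tau$, such that the large bracket is at least $-\eta$ for $x\geq x_0$. On $(0,x_0]$ we have $-\zeta''/\Psi\geq c>0$, so the bracket is at least $-C^2\tau^2/4c$. Letting $\tau$ be small proves the curvature estimate.

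The unit normal $\mathbf n$ of $\partial X$ is horizontal, and the horizontal part of $\II$ does not change. The other entries are $\II(e,U)=\pm\frac12\phi\,\Omega(\mathbf n,e)$ and $\II(U,U)=d\phi(\mathbf n)/\phi$. The first changes by $O(\tau^\eta)$, and the second is multiplied by $x\Psi'/\Psi$.
\end{proof}

\section{Torus manifolds with $P_\eps>0$}\label{sec:torus}

Let $u,v\in\Z^2$ be linearly independent primitive vectors, and let $\theta_1,\theta_2$ be the linear coordinates on $\R^2$ dual to $u,v$. Collapsing the circle $u$ at $t=\pi/2$ and the circle $v$ at $t=0$ turns $[0,\pi/2]\times T^2$ into a lens space $L(u,v)$. It carries the metric
\[
h_{u,v}=dt^2+\cos^2t\,d\theta_1^2+\sin^2t\,d\theta_2^2
\]
of constant curvature $1$. A torus manifold with weights $(u,\dots,v)$ and boundary $L(u,v)$ is called a \emph{core} if it fills a multiple of $h_{u,v}$, and hence all small multiples. If $u,v$ is a basis of $\Z^2$, then a small ball in the round $S^4$ is a core with weights $(u,v)$.

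Let $E$ be the blow-up at the origin of a closed ball in $\C^2$. It is a disk bundle over $S^2$, and a torus manifold with weights $((1,0),(1,1),(0,1))$. The following metric is a perturbation of one of the type introduced by Cheeger~\cite{cheeger}; compare \cite{perelman,bettiol14}.

\begin{lemma}\label{lem:model}
The manifold $E$ has an invariant metric with $P_\eps>0$ and round, strictly convex boundary, which has constant curvature $1$ near the two fixed points.
\end{lemma}

\begin{proof}
Write the metric of the unit sphere $S^3$ as $\omega^2+\check g$ using the Hopf fibration. On $E$, consider
\[
dt^2+f^2\omega^2+h^2\check g,\qquad0\leq t\leq\tfrac12,\qquad f=\tfrac12\sin2t,\qquad h=1+\delta\psi(t),
\]
where $\psi=-t^2$ on some interval $[0,t_0]$ and $\psi'(\frac12)>0$. Take an orthonormal frame with $e_0=\partial_t$ and $e_1$ vertical. A plane with unit bivector $\sum_{i<j}x_{ij}e_i\wedge e_j$ has curvature
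\[
\sum_{i<j}K_{ij}x_{ij}^2\pm\frac6h\Big(\frac fh\Big)'x_{01}x_{23},
\]
where $K_{01}=-f''/f=4$ and
\[
K_{02}=K_{03}=-\frac{h''}h,\qquad K_{12}=K_{13}=\frac{f^2}{h^4}-\frac{f'h'}{fh},\qquad K_{23}=\frac{4-h'^2}{h^2}-\frac{3f^2}{h^4}.
\]
For $\delta=0$, the quadratic form in $(x_{01},x_{23})$ has determinant $16-12f^2-9f'^2\geq7$, so it is positive definite for all small $\delta$. On $[0,t_0]$, the remaining $K_{ij}$ are bounded below by a positive constant when $\delta>0$, so $\sec>0$ there.

On $[t_0,\frac12]$, the metric with $\delta=0$ has $\sec\geq0$, and its only flat planes are spanned by $e_0$ and a combination of $e_2,e_3$. It therefore has $\Ric>0$ and $\sec^\perp>0$. Hence it has $P_\eps>0$, and this persists for small $\delta>0$. The boundary is then a strictly convex Berger sphere with $f/h<1$. It is joined to the round sphere through Berger metrics with $\sec>0$, so Lemma~\ref{lem:neck}(b) makes it round.

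The last step is a standard local deformation, cf.~\cite{bar-hanke}. In normal coordinates at a fixed point $p$, the action is linear, and our metric $g$ differs from the metric $g'$ of constant curvature $1$ by $O(|x|^2)$. Let $0\leq\chi\leq1$ be a radial logarithmic cutoff, equal to $1$ near $0$ and supported in $|x|<\eta$, with $|x||\partial\chi|+|x|^2|\partial^2\chi|\leq\eta$. The curvature tensor of $g+\chi(g'-g)$ is $(1-\chi)R_p+\chi R'_p+O(\eta)$. By convexity, it has $P_\eps>0$ for small $\eta$.
\end{proof}

\begin{proposition}\label{prop:join}
Let $X_1$ and $X_2$ be cores with weights $(u,\dots,v)$ and $(v,\dots,w)$. If $w\neq\pm u$, then there is a core with weights $(u,\dots,v,\dots,w)$.
\end{proposition}

\begin{proof}
Remove from $E$ two open balls of small radius $r_0$, centered at the fixed points and lying in the region of constant curvature. The resulting manifold $W$ has three round boundary components. The outer one is strictly convex. The two inner ones have radius $\sin r_0$ and principal curvatures $-\cot r_0$. The action on $W$ is free outside three disjoint annuli $F_1,F_2,F_3$, which are fixed by the circles $(1,0),(1,1),(0,1)$ respectively. Choose $T^2$-invariant cutoff functions around the $F_i$ with disjoint supports, each vanishing on the boundary component that its annulus does not meet. Fix $\ell$ with $\cos r_0<\ell<1$.

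\smallskip\noindent\emph{The handle.}
As $u,v,w$ are pairwise independent, there are nonzero integers $a_i$ with $a_2v=a_1u+a_3w$. Choose an integer $N\geq2$ so large that
\begin{equation}\label{eq:N}
X_1\text{ fills }\ell^2N^{-2\eps/5}h_{u,v}\qquad\text{and}\qquad X_2\text{ fills }\ell^2N^{-2\eps/5}h_{v,w}.
\end{equation}
Let $\Gamma$ be the kernel of the covering $T^2\to T^2$ given by $(1,0)\mapsto Na_1u$ and $(0,1)\mapsto Na_3w$, under which $(1,1)\mapsto Na_2v$. The stabilizer in $\Gamma$ of a point of $F_i$ is cyclic of order $n_i=N|a_i|$, and it rotates the normal plane. Thus $W/\Gamma$ is a torus manifold with weights $u,v,w$. Its inner boundary components are $L(u,v)$ and $L(v,w)$, and its outer one is $L(u,w)$.

Modify the metric of $W$ around each $F_i$ as in \eqref{eq:gn}, with $n=n_i$, and let $\kappa_i$ be the corresponding function $\kappa$. Given a small $\delta>0$, choose $\eta$ and $\tau$ so that Lemma~\ref{lem:cone} holds with $n_0=\max n_i$, both for $W$ and for its three boundary spheres. By \eqref{eq:monotone}, the smooth metric induced on $W/\Gamma$ has $P_\eps\geq\min_WP_\eps-4\delta>0$ away from the annuli, and hence everywhere. Its outer boundary is strictly convex, and its inner boundary has principal curvatures at least $-\cot r_0-\delta>-\ell/\sin r_0$.

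\smallskip\noindent\emph{The necks.}
The metric induced on $L(u,v)$ is $\sin^2r_0\cdot h_1$, where, for $s\in[0,1]$,
\[
h_s=dt^2+\cos^2t\,\big(\kappa_1+(1-\kappa_1)n_1^{-s}\big)^2d\theta_1^2+\sin^2t\,\big(\kappa_2+(1-\kappa_2)n_2^{-s}\big)^2d\theta_2^2.
\]
Each $h_s$ is smooth on $L(u,v)$, because $\kappa_i$ is smooth and equals $1$ where the $i$-th circle collapses. Also, $h_0=h_{u,v}$, independently of $N$, $\eta$ and $\tau$. In the coordinates $n_i^{-s}\theta_i$, the metric $\sin^2r_0\cdot h_s$ is the modification \eqref{eq:gn} of the round boundary sphere with the real parameters $n_i^s\in[1,n_0]$. Thus $\sec_{h_s}\geq1-\delta>\ell^2$ for small $\delta$, and the metrics
\[
\widehat h_s=\ell^2N^{-2\eps(1-s)/5}\,h_s
\]
have $\sec>1$.

For the path $\widehat h_s$, the operator $B$ of Lemma~\ref{lem:neck} is
\[
B=\operatorname{diag}(0,b_1,b_2)-\tfrac\eps5(\log N)I,\qquad
b_i=\frac{(1-\kappa_i)n_i^{-s}}{\kappa_i+(1-\kappa_i)n_i^{-s}}\,\log n_i\geq0.
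\]
At each point at least one of $\kappa_1,\kappa_2$ vanishes, so $b_1+b_2\geq\log N$. Therefore
\[
\lambda_{\min}(B)+\eps\tr B\geq\Big(-\frac\eps5+\eps-\frac{3\eps^2}5\Big)\log N>0.
\]
By \eqref{eq:N} and Lemma~\ref{lem:neck}(a), $X_1$ fills $\widehat h_1=\ell^2h_1$. After rescaling, its boundary has metric $\sin^2r_0\cdot h_1$ and principal curvatures greater than $\ell/\sin r_0$. Lemma~\ref{lem:glue} now attaches $X_1$ to $W/\Gamma$, and $X_2$ is attached in the same way.

The union is a torus manifold with the required weights, $P_\eps>0$, and strictly convex boundary. The analogue of the path $h_s$ on $L(u,w)$ joins a multiple of its boundary metric to $h_{u,w}$ through metrics with $\sec>0$. By Lemma~\ref{lem:neck}(b), the union is a core.
\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (i) implies (ii), and (ii) implies (iii). Assume (iii). By Facts~\ref{fact:list} and~\ref{fact:weights}, $M$ is homeomorphic to a torus manifold with weights $(v_0,\dots,v_k)$, where $v_j\neq\pm v_0$ for $j\geq1$. There is a core with weights $(v_0,v_1)$, namely a ball. Given a core with weights $(v_0,\dots,v_j)$, $j<k$, apply Proposition~\ref{prop:join} to it and to the ball with weights $(v_j,v_{j+1})$. By induction, there is a core with weights $(v_0,\dots,v_k)$. This core and the ball with weights $(v_0,v_k)$ fill a common small multiple of $h_{v_0,v_k}$. Gluing them by Lemma~\ref{lem:glue} gives an invariant metric with $P_\eps>0$ on the closed torus manifold with weights $(v_0,\dots,v_k)$.
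\end{proof}

\section{Surgeries on manifolds with $\wsec>0$}\label{sec:surgery}

The main piece of the handle is a cylinder that is convex at both ends. The twist and the $\cos^2\vartheta$ term below are adapted from \cite{cz1,cz2}.

\begin{lemma}\label{lem:block}
There are $T,\lambda>0$ and an $\R$-invariant metric with $\wsec>0$ on $[-T,T]\times\R\times S^2$, such that both boundary components carry the standard product metric of $\R\times S^2$ and have principal curvatures at least $\lambda$.
\end{lemma}

\begin{proof}
Fix a nonzero odd function $\beta_0\in C_c^\infty(-1,1)$. Put $\beta(s)=\beta_0(s/T)$ and $A(s)=\int_{-T}^s\beta$, so that $A$ vanishes near $\pm T$. With polar coordinates $(\vartheta,\varphi)$ on $S^2$, consider
\[
g_\delta=ds^2+dt^2+d\vartheta^2+\sin^2\vartheta\,\big(d\varphi+\delta A(s)\,dt\big)^2.
\]
Use the orthonormal frame $e_1=\partial_\vartheta$, $e_2=\partial_\varphi/\sin\vartheta$, $e_3=\partial_s$, $e_4=\partial_t-\delta A\partial_\varphi$, which also identifies the tangent spaces with those of the product metric $g_0$. By \eqref{eq:kk}, with $\phi=\sin\vartheta$ and $\Omega=\delta\beta\,ds\wedge dt$, a plane $\sigma$ with unit bivector $(x_{ij})$ has
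\begin{align*}
\sec(\sigma)={}&x_{12}^2+\tfrac14\delta^2\beta^2\sin^2\vartheta\,(x_{23}^2+x_{24}^2-3x_{34}^2)\\
&\pm\delta x_{34}\,(3\beta\cos\vartheta\,x_{12}-\beta'\sin\vartheta\,x_{23}).
\end{align*}
Put $d=(x_{12}^2+x_{34}^2)^{1/2}$. Passing to $\sigma^\perp$ exchanges $x_{12}^2$ with $x_{34}^2$, and $x_{23}^2+x_{24}^2$ with $x_{13}^2+x_{14}^2$. Hence, for small $\delta$,
\begin{align*}
\wsec(\sigma)&\geq(\eps-C\delta)d^2+\tfrac\eps4\delta^2\beta^2\sin^2\vartheta-2\delta|\beta'|d\\
&\geq\tfrac\eps2d^2+\delta^2\big(\tfrac\eps4\beta^2\sin^2\vartheta-\tfrac4\eps\beta'^2\big).
\end{align*}
This extends to the poles by continuity.

Let $c>0$ be half the mean value of $\frac\eps{12}\beta_0^2$ on $[-1,1]$. Let $\psi_1(s)$ be the even function with $\psi_1''=\frac\eps{12}\beta^2-c$ and $\psi_1(\pm T)=0$, so that $\psi_1'(T)=cT>0$. Set
\[
\psi=\psi_1+\tfrac\eps{24}\beta^2\cos^2\vartheta.
\]
The curvature of $e^{2\delta^2\psi}g_\delta$ satisfies
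\begin{equation}\label{eq:conf}
e^{2\delta^2\psi}\wsec(\sigma)\geq\tfrac\eps2d^2+\delta^2G(\sigma)-O(\delta^3),
\end{equation}
where, with the Hessian taken for $g_0$,
\[
G(\sigma)=\tfrac\eps4\beta^2\sin^2\vartheta-\tfrac4\eps\beta'^2-\tr_\sigma\nabla^2\psi-\eps\tr_{\sigma^\perp}\nabla^2\psi.
\]

If $d=0$, each of $\sigma$ and $\sigma^\perp$ is spanned by a vector tangent to $S^2$ and a vector normal to it. The Hessian of $\cos^2\vartheta$ on $S^2$ is at most $2\sin^2\vartheta-2\cos^2\vartheta$. So the directions tangent to $S^2$ contribute at most $\frac\eps{24}\beta^2(4\sin^2\vartheta-2\cos^2\vartheta)$ to $\tr_\sigma\nabla^2\psi+\eps\tr_{\sigma^\perp}\nabla^2\psi$. The other two directions contribute $\alpha\,\partial_s^2\psi$ for some $\alpha\in[\eps,1]$. Thus, where $d=0$,
\[
G\geq\tfrac\eps{12}\beta^2-\alpha\psi_1''-\tfrac4\eps\beta'^2-|(\beta^2)''|\geq\eps c-O(T^{-2}).
\]
Fix $T$ so that this is positive. By compactness modulo translations in $t$, the function $G$ has a positive lower bound on some set $\{d\leq d_0\}$ with $d_0>0$. Hence \eqref{eq:conf} is positive on all planes for small $\delta$. Near the boundary the metric is $e^{2\delta^2\psi_1}g_0$, so the claim holds with $\lambda=\delta^2cT$.
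\end{proof}

\begin{proof}[Proof of Theorem B]
We first bend the metric near $\gamma$, in the spirit of \cite{gl}, while stretching the direction of $\gamma$. Let $\bar g=dt^2+dr^2+r^2g_{S^2}$ be the flat metric on $S^1\times\R^3$, where $S^1$ has the length of $\gamma$. For $\tau>0$, put
\[
\xi=\tau r^{-\eps^2/4},\qquad\bar g+b=(1+\xi)^{2/\eps}dt^2+(1+\xi)\,dr^2+r^2g_{S^2}.
\]
This doubly warped product has diagonal curvature operator. Let $p=(1+\xi)^{-1/2}$ and $q=1-p^2$, and let the index $S$ denote a direction tangent to $S^2$. The eigenvalues are given by
\begin{gather*}
r^2K_{SS}=q,\qquad r^2K_{tS}=\tfrac\eps4p^2q,\qquad r^2K_{rS}=-\tfrac{\eps^2}8p^2q,\\
r^2K_{rt}=-\tfrac\eps4p^2q\Big(1+\tfrac{\eps^2}4p^2+\tfrac{\eps(2-\eps)}8q\Big)\geq-\tfrac\eps2q.
\end{gather*}
The Hodge star pairs $K_{SS}$ with $K_{rt}$, and $K_{tS}$ with $K_{rS}$. Writing $w=\min\wsec$, we obtain
\begin{equation}\label{eq:bend}
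w(\bar g+b)\geq\frac{\eps^2p^2q}{8r^2}=\frac{\eps^2\xi}{8(1+\xi)^2r^2}.
\end{equation}
Fix $\Xi$ with $(1+\Xi)^{-1/2}<\lambda$, where $\lambda$ is as in Lemma~\ref{lem:block}. Define $r_1$ by $\xi(r_1)=\Xi$, so that $r_1\to0$ as $\tau\to0$. We work in the region $r\geq r_1$, with constants that may depend on $\Xi$ but not on $\tau$.

Take Fermi coordinates along $\gamma$, using an orthonormal frame that represents the framing. Then $g=\bar g+e$ with $e$ smooth, and in Cartesian coordinates
\[
|e|\leq Cr,\qquad|\partial e|+|\partial^2e|\leq C,\qquad|\partial^jb|\leq C\xi r^{-j}\quad(j=0,1,2).
\]
The $(0,4)$ curvature tensor is a linear expression in $\partial^2g$ with constant coefficients, plus terms of the form $g^{-1}\partial g\,\partial g$. Consequently,
\[
R(g+b)=R(g)+R(\bar g+b)+O(\xi/r).
\]
Here $R(g)=O(1)$ and $R(\bar g+b)=O(\xi/r^2)$, while the inner product $g+b$ differs from $g$ by $O(\xi)$ and from $\bar g+b$ by $O(r)$. As $w$ is superadditive in the curvature tensor, \eqref{eq:bend} gives
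\[
w(g+b)\geq w(g)+w(\bar g+b)-C\xi/r\geq c\,\xi/r^2-C\xi/r.
\]
This is positive for $r_1\leq r\leq r_0$, where $r_0$ is independent of $\tau$ and as small as we wish.

For small $\tau$, we may cut off $b$ on $r_0/2\leq r\leq r_0$, since it tends to zero there in $C^2$. We may also cut off $e$ on $r_1\leq r\leq2r_1$, so that the metric is $\bar g+b$ near $r=r_1$. Indeed, in that region $w$ then differs from $w(\bar g+b)\geq c/r^2$ by $O(1/r)$. We obtain a metric with $\wsec>0$ on $M\setminus\{r<r_1\}$ that equals $g$ outside $\{r<r_0\}$. Its boundary is the product of a circle with a round sphere of radius $r_1$. The principal curvature along the circle is positive, and the other two equal $-(1+\Xi)^{-1/2}/r_1>-\lambda/r_1$.

Divide the cylinder of Lemma~\ref{lem:block} by the translation of length $2\pi\rho$, where $\rho$ is chosen so that its ends match this boundary after scaling by $r_1$. To close one end, take a flat disk $D^2$ of radius $\rho$ and the metric
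\[
|dx|^2+h^2g_{S^2},\qquad h=1+\mu(\rho^2-|x|^2),
\]
on $D^2\times S^2$. For small $\mu>0$, its curvature operator is diagonal, and all its eigenvalues are positive except for the zero eigenvalue of the disk. So it has $\wsec>0$. Its boundary has principal curvatures at least $-2\mu\rho>-\lambda$.

Scale the cylinder and this cap by $r_1$, and apply Lemma~\ref{lem:glue} at both ends of the cylinder. All identifications respect the product structure of $S^1\times S^2$, so the result is the surgery along $\gamma$ with the given framing.
\end{proof}

\begin{proof}[Proof of Corollary C]
By Hoelzel~\cite[Thm.~B]{hoelzel}, a condition given by an open convex $\mathsf O(4)$-invariant cone is preserved under connected sums if it holds on $S^3\times\R$. This applies to $\wsec>0$, because $S^3\times\R$ has $\sec\geq0$ and $\sec(\sigma)+\sec(\sigma^\perp)=1$. In particular, $S^1\times S^3$ has $\wsec>0$, and so do $\Sigma_n$ and $\Sigma_n'$ by Theorem~B. The manifolds in Fact~\ref{fact:list} have it by Theorem~A. Since $\wsec>0$ implies $\scal>0$, the first claim follows from Fact~\ref{fact:cyclic}. For the second, take a connected sum with one copy of $S^1\times S^3$ for each generator of a finite presentation, and apply Theorem~B to disjoint circles representing the relators.
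\end{proof}

\begin{remark}
Dividing the cylinder of Lemma~\ref{lem:block} by a translation and gluing its two ends gives a metric with $\wsec>0$ on $S^2\times T^2$, for every $\eps$. The case $\eps=1$ is due to \cite{cz1}.
\end{remark}

We do not know whether all the manifolds in Fact~\ref{fact:cyclic} admit metrics with $P_\eps>0$. The construction in this section does not decide this, because the metric $\bar g+b$ has negative Ricci curvature in the radial direction.

\end{document}
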